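\documentclass[oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Haissinsky}{Ha\"{\i}s\-sin\-sky}
\newcommand{\Sierpinski}{Sierpi\'{n}\-ski}

\title[Planar boundaries without carpets]{Planar boundaries without carpets: a short proof of the Hruska--Walsh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hruska and Walsh: a one-ended relatively hyperbolic group, virtually without $2$--torsion, is virtually Kleinian if its boundary is a planar continuum with no cut point and no embedded \Sierpinski\ carpet. The main step is topological. By transversality, an abelian splitting of a convergence group on $S^2$ yields a tree of Jordan curves, and a single gluing construction along this tree produces a $3$--manifold bounded by the ordinary set.
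\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

The convergence property of Gehring and Martin \cite{GM87} is what remains of the dynamics of a Kleinian group when the conformal structure of the sphere is forgotten. Every relatively hyperbolic group has this property on its Bowditch boundary \cite{Tuk94,Bow12}, so one may ask when the topology of the boundary forces the group to come from hyperbolic geometry. A circle boundary does so \cite{Tuk88,Gab92,CJ94}. For hyperbolic groups with boundary $S^2$ the question is Cannon's conjecture, of which a proof has recently been announced \cite{OAI26}. No form of that conjecture is used here.

The purpose of this article is to simplify the proof of the following theorem.

\begin{thm}[Hruska--Walsh \cite{HW24}]
\label{thm:main}
Let $G$ be a one-ended group having a finite index subgroup without elements of order two. Suppose that $(G,\cP)$ is relatively hyperbolic, and that $\partial(G,\cP)$ is connected, embeds in $S^2$, has no cut point, and contains no \Sierpinski\ carpet. Then $G$ is virtually Kleinian.
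\end{thm}

As usual, it is understood that $G\notin\cP$, since every infinite group is hyperbolic relative to itself with a one-point boundary. The action on the boundary need not be faithful, and it need not extend to $S^2$ \cite{KK00}.

The case $\cP=\emptyset$ is due to \Haissinsky\ \cite{Hai15}. For the general case, Hruska and Walsh begin with the JSJ decomposition, whose nonelementary vertex groups act on $S^2$ by their earlier work \cite{HW23}. They descend the finite hierarchy of Louder--Touikan \cite{LT17}, and on the way back up they show that each action is topologically conjugate to a Kleinian one. This requires three combination theorems, for finite, parabolic, and loxodromic edge groups, and further theorems for pinching curves and for finite extensions.

We keep the JSJ decomposition and the hierarchy, but carry a weaker statement up the hierarchy. It involves the following notion, which is plainly inherited by subgroups.

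\begin{defn}
\label{def:Height}
A simplicial tree on which $H$ acts without inversions is \emph{elementary} if its edge stabilizers are virtually abelian and every $\Z^2$ in $H$ fixes a vertex. A virtually abelian group has \emph{height} $0$. A group has \emph{height at most $n$} if it has an elementary tree whose vertex stabilizers have height at most $n-1$.
\end{defn}

\begin{thm}
\label{thm:Filling}
Let $H$ be a torsion-free, orientation preserving, geometrically finite convergence group on $S^2$ with ordinary set $\Omega\ne\emptyset$. If $H$ has finite height, then its action on $\Omega$ extends to a free, proper action on a simply connected oriented $3$--manifold with oriented boundary $\Omega$.
\end{thm}

Two things make this easier to prove. First, we do not search the limit set for curves along which to cut. We map $\Omega$ to the tree and take preimages of midpoints, as Stallings and Dunwoody \cite{Dun85} do for manifolds and complexes. This treats all three kinds of edge group together. Second, the gluing is formal. The manifolds on the two sides of a curve $J$ carry the two discs bounded by $J$ in their boundaries. We insert between them the manifold of the elementary group $\Stab(J)$, which carries both discs, and glue by identity maps. Since the quotients need not be compact, any boundary point that is in the way can be deleted.

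The deep theorems that we quote are all inputs to \cite{HW24} as well. Besides \cite{HW23}, \cite{LT17}, and the circle case above, they are Haulmark's classification of boundaries, Thurston's hyperbolization theorem, and theorems of Wise and Huang--Wise on separability. We add the classical compact core and torus theorems. We do not invoke the Martin--Skora decomposition theorem, Maskit's combination theorems, Marden's isomorphism theorem, Nielsen realization, Ohshika's pinching theorem, or the Carath\'eodory--Torhorst theorem, and we use no result proved in \cite{HW24}. In return, we do not recover the finer statement \cite[Thm.~1.2]{HW24} on coverings and conjugacies of actions.

The idea of cutting a group on $S^2$ along Jordan curves goes back to Abikoff--Maskit \cite{AM77} and Martin--Skora \cite{MS89}. From \cite{HW24} we take the overall plan, including the removal of hyperbolic peripheral subgroups, the use of separability, and the final assembly along annuli. Other debts are noted where they occur.

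Sections \ref{sec:Convergence} and~\ref{sec:Planar} contain background. In Section~\ref{sec:Unpinch} we reduce to actions whose cusps all have rank two. The curves are constructed in Section~\ref{sec:Cutting}, and Theorem~\ref{thm:Filling} is proved in Section~\ref{sec:Gluing}. Section~\ref{sec:Hierarchy} deduces Theorem~\ref{thm:main}.

\section{Convergence groups}
\label{sec:Convergence}

This section fixes notation and recalls standard facts, for which we refer to \cite{Tuk94,Bow99}.

An action of $H$ on a compact metric space is a \emph{convergence action} if every sequence of distinct elements has a \emph{collapsing} subsequence $(g_n)$. This means that there are a \emph{repelling point} $r$ and an \emph{attracting point} $a$ with $g_n\to a$ locally uniformly off $r$. Passing to inverses interchanges $r$ and $a$. A finite kernel is allowed. The attracting points form the \emph{limit set} $\Lambda H$, and $H$ acts properly on its complement, the \emph{ordinary set} $\Omega H$.

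A group whose limit set has zero, one, or two points is \emph{elementary}, and is finite, \emph{parabolic}, or \emph{loxodromic} respectively. Virtually abelian subgroups are elementary. A loxodromic group is two ended and acts cocompactly on its ordinary set. The limit sets of two elementary subgroups are equal or disjoint. If $H$ is nonelementary, then $\Lambda H$ is the smallest nonempty closed invariant set, so $\Omega H$ is empty or dense.

A point $z$ is \emph{conical} if it is the repelling point of a collapsing sequence $(g_n)$ for which $g_nz$ converges to a point other than the attracting point. It is \emph{bounded parabolic} if its stabilizer is parabolic and acts cocompactly on $\Lambda H\setminus\{z\}$.

\begin{thm}[Tukia \cite{Tuk98}, Gerasimov \cite{Ger09}]
\label{thm:Pairs}
For a nonelementary convergence group $H$, the following are equivalent.
\begin{enumerate}
\item Every limit point is conical or bounded parabolic.
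\item There is $\delta>0$ such that any two distinct limit points $a,b$ satisfy $d(ga,gb)\ge\delta$ for some $g\in H$.
\end{enumerate}
When they hold, there are finitely many orbits of bounded parabolic points, and no parabolic subgroup fixes a conical point.
\end{thm}

In this article, \emph{geometrically finite} means that $H$ is nonelementary, that these conditions hold, and that the maximal parabolic subgroups are finitely generated. Such a group is finitely generated and hyperbolic relative to its maximal parabolic subgroups. Attaching combinatorial horoballs to a Cayley graph gives the \emph{cusped space} $X$, a locally finite hyperbolic graph with boundary $\Lambda H$ \cite{GM08,Hru10}. We regard $H$ as a subset of $X$. A collapsing sequence converges in $X\cup\Lambda H$ to its attracting point.

\begin{lem}
\label{lem:Factor}
Let $H$ be geometrically finite and let $p$ be a parabolic point. Every sequence in $H$ has a subsequence of the form $(u_nf_n)$, where $u_n\in\Stab(p)$ and $(f_n)$ is either constant or collapsing with attracting point different from $p$.
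\end{lem}

\begin{proof}
Let $u_n$ be a point of $\Stab(p)$ nearest in $X$ to the $n$th term. Then $1$ is a point of $\Stab(p)$ nearest to $f_n$. If $f_n$ were close to $p$, a geodesic from $1$ to $f_n$ would go deep into the horoball at $p$ and leave it near a much closer point of $\Stab(p)$. So $(f_n)$ does not accumulate at $p$.
\end{proof}

\section{Planar topology}
\label{sec:Planar}

We need four classical facts about the sphere and the plane. A family of sets is \emph{null} if for each $\epsilon>0$ all but finitely many of its members have diameter less than $\epsilon$.

\begin{thm}
\label{thm:Planar}
\leavevmode
\begin{enumerate}
\item \label{item:Moore}
\textup{(Moore; see \cite[\S61]{Kur68})} Collapsing each member of a null family of disjoint closed discs in $S^2$ to a point yields a $2$--sphere.
\item \label{item:Brown}
\textup{(Brown \cite{Bro60})} The inverse limit of a sequence of $2$--spheres, in which each bonding map collapses a closed disc to a point, is a $2$--sphere.
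\item \label{item:PB}
\textup{(Phragm\'en--Brouwer; see \cite[Ch.~V]{New51})} If a closed subset of $S^2$ or of\/ $\R^2$ separates two points, then so does one of its components.
\item \label{item:Orbifold}
Let an infinite, finitely generated group act properly on $\R^2$. If it is virtually $\Z^2$, the action is cocompact. Otherwise the action is topologically conjugate to a convex cocompact isometric action on $\Hyp^2$.
\end{enumerate}
\end{thm}

The last item is the geometrization of $2$--orbifolds (see \cite[Thm.~3.1]{HW23}). The quotient has finite type, and one chooses a metric in which every end is a funnel.

A space is \emph{carpet free} if it contains no \Sierpinski\ carpet. The next lemma transfers this property between limit sets. A similar argument appears in \cite[\S7]{HW24}.

\begin{lem}
\label{lem:Carpet}
Let $C\subset S^2$ be a carpet and let $A\subset S^2$ be countable. Then $C$ contains a carpet that misses $A$ and the closure of each component of $S^2\setminus C$.
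\end{lem}

\begin{proof}
These closures form a null family of disjoint discs \cite{Why58}. Collapse them to obtain a sphere $\R^2\cup\{\infty\}$, and let $B$ be the countable image of $A$ and the discs. The standard carpet in $\R^2$ has measure zero, so almost every translate of it misses $B$. Such a translate lifts homeomorphically to $C$.
\end{proof}

\section{Unpinching}
\label{sec:Unpinch}

A geometrically finite action on $S^2$ is \emph{minimally parabolic} if every maximal parabolic subgroup is virtually $\Z^2$. In this section we reduce to such actions, and show that they are cocompact on the ordinary set.

The first result is a version of \cite[Thm.~1.3]{HW24}; see also \cite{deS} and \cite[Thm.~4.2]{HPW}. We build the same sphere as Hruska and Walsh. The proof is shorter because Theorem~\ref{thm:Pairs} spares us from identifying the new limit set with a previously constructed boundary.

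\begin{thm}
\label{thm:Unpinch}
Let $H$ be geometrically finite on $S^2$, and let $\Pi$ be the set of parabolic points whose stabilizers are not virtually $\Z^2$. There are a minimally parabolic action of $H$ on a $2$--sphere $\check S$ and an equivariant map $\pi\colon\check S\to S^2$ with the following properties.
\begin{enumerate}
\item The fiber over each $p\in\Pi$ is a closed disc $D_p$, and all other fibers are points.
\item The new ordinary set contains $\pi^{-1}(\Omega H)$ and the interior of each $D_p$.
\item If $\Lambda H$ is carpet free, then so is the new limit set.
\end{enumerate}
\end{thm}

We orient $\check S$ so that $\pi$ has degree one. Thus $\Omega H$ becomes an invariant open subsurface of the new ordinary set, with the same orientation.

\begin{proof}
For $p\in\Pi$, use Theorem~\ref{thm:Planar}(\ref{item:Orbifold}) to identify $S^2\setminus\{p\}$ with the upper hemisphere of a sphere $S_p$ on which $\Stab(p)$ acts as a convex cocompact M\"obius group. Let $D_p$ be the closed lower hemisphere, and let $\Lambda_p\subseteq\partial D_p$ be the limit set. Collapsing $D_p$ to $p$ gives a map $S_p\to S^2$. Make these choices equivariantly, and let $\pi\colon\check S\to S^2$ be the fiber product of all the maps $S_p\to S^2$. Inserting the discs one at a time, we see from Theorem~\ref{thm:Planar}(\ref{item:Brown}) that $\check S$ is a sphere. The group $H$ acts on it, and (1) holds. The projection $\check S\to S_p$ is injective over $D_p$, so $\Stab(p)$ is a convergence group on $\check S$ with limit set $\Lambda_p$.

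\smallskip
\textbf{Claim:} If $(g_n)$ collapses on $S^2$ with repelling point $r$, then a subsequence converges to a constant locally uniformly on $\check S\setminus\pi^{-1}(r)$.

This is clear unless the attracting point $a$ lies in $\Pi$. In that case write $g_n=u_nf_n$ by applying Lemma~\ref{lem:Factor} at $a$. No subsequence of $(u_n)$ is constant, since $(f_n)$ does not have attracting point $a$. So we may assume that $(u_n)$ collapses on $\check S$, with repelling point in $D_a$. In both cases of the lemma there is a point $r'$ such that, for large $n$, the maps $f_n$ keep any given compact subset of $S^2\setminus\{r'\}$ outside a fixed neighborhood of $a$. Hence $(g_n)$ converges to a constant off $\pi^{-1}(r')$, and necessarily $r'=r$.

\smallskip
\textbf{Claim:} The action on $\check S$ is a convergence action.

Let $(g_n)$ and $r$ be as above. If $r\notin\Pi$, we are done. Otherwise Lemma~\ref{lem:Factor}, applied to the inverses, gives $g_n=f_nu_n$ with $u_n\in\Stab(r)$, where $(f_n)$ is constant or has repelling point different from $r$. As before, we may assume that $(u_n)$ collapses on $\check S$, with attracting point $b\in D_r$. If $(f_n)$ is not constant, then by the first claim a subsequence converges to a constant near $b$. In either case a subsequence of $(g_n)$ collapses on $\check S$.

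\smallskip
\textbf{Claim:} The action is minimally parabolic and satisfies (2) and (3).

Let $L$ be obtained from $\pi^{-1}(\Lambda H)$ by removing all the sets $D_p\setminus\Lambda_p$. Since $\Stab(p)$ is cocompact on $\Lambda H\setminus\{p\}$, the set $(\Lambda H\setminus\{p\})\cup\Lambda_p$ is closed in $S_p$. Hence $L$ is closed. It is invariant, so it contains the new limit set, and (2) follows.

Two points of $L$ either have distinct images in $\Lambda H$ or lie in one $\Lambda_p$. Now $H$ is cocompact on distinct pairs in $\Lambda H$, the group $\Stab(p)$ is cocompact on distinct pairs in $\Lambda_p$, and $\Pi/H$ is finite. So the conditions of Theorem~\ref{thm:Pairs} hold on $\check S$. The points of $\Lambda_p$ are conical. Every new parabolic point is therefore the fiber over an old parabolic point outside $\Pi$, and its stabilizer is virtually $\Z^2$.

Finally, a carpet in $L$ misses the interior of each $D_p$. By Lemma~\ref{lem:Carpet} it contains a carpet that misses every $D_p$, and $\pi$ embeds the latter in $\Lambda H$.
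\end{proof}

\begin{lem}
\label{lem:Compact}
If $H$ is minimally parabolic, then $\Omega H/H$ is compact.
\end{lem}

\begin{proof}
Suppose that a sequence $(x_n)_{n\ge0}$ in $\Omega H$ leaves every compact set modulo $H$. Then every sequence of translates of the $x_n$ accumulates only in $\Lambda H$. Take $\delta$ from Theorem~\ref{thm:Pairs} and $0<\epsilon<\min\{\delta,d(x_0,\Lambda H)\}$. The set
\[
   A_n=\{\,g\in H \mid d(gx_n,gx_0)\ge\epsilon\,\}
\]
is finite by the convergence property, and it contains $1$ for large $n$. Choose $g_n\in A_n$ maximizing $|g|=d_X(1,g)$. Passing to a subsequence, assume that $y_n=g_nx_n\to z\in\Lambda H$ and $w_n=g_nx_0\to w\ne z$. Then $(g_n)$ does not accumulate at $z$ in $X\cup\Lambda H$.

After passing to a further subsequence, there is a collapsing sequence $(h_n)$ with repelling point $z$ such that $h_ny_n$ and $h_nw_n$ have distinct limits. Indeed, if $z$ is conical, take $(h_n)$ from the definition and let $y_n$ approach $z$ fast enough. If $z$ is parabolic, choose $h_n\in\Stab(z)$ moving $y_n$ into a fixed compact subset of $S^2\setminus\{z\}$, so that $h_nw_n\to z$.

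Both limits lie in $\Lambda H$. Multiplying $(h_n)$ on the left by a fixed element, we may assume that they are at least $\delta$ apart. Then $h_ng_n\in A_n$ for large $n$. But $h_n^{-1}\to z$, so the Gromov products $(h_n^{-1}\mid g_n)_1$ are bounded. Thus $|h_ng_n|=|h_n|+|g_n|-O(1)$, which eventually exceeds $|g_n|$. This contradicts the choice of $g_n$.
\end{proof}

\section{Cutting along Jordan curves}
\label{sec:Cutting}

In this section we convert an elementary tree into a tree of Jordan curves. Throughout, $H$ is torsion free, orientation preserving, and minimally parabolic on $S^2$, with limit set $\Lambda$ and ordinary set $\Omega\ne\emptyset$. By Lemma~\ref{lem:Compact}, the quotient $\Omega/H$ is a closed oriented surface, possibly disconnected. We also fix an elementary tree $T$ for $H$.

\begin{lem}[Separation]
\label{lem:Separation}
Let $f\colon\Omega\to T$ be continuous and equivariant, and let $e$ be an edge with midpoint $m$ and stabilizer $H_e$. Then $Z_e=f^{-1}(m)\cup\Lambda H_e$ is closed. If $m$ separates $f(x)$ from $f(y)$, then $Z_e$ separates $x$ from $y$ in $S^2$.
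\end{lem}

\begin{proof}
Fix a vertex $v$ of $T$. Map the vertices of the cusped space $X$ equivariantly to $T$, sending $h\in H$ to $hv$ and the remaining vertices of each horoball to a vertex fixed by its stabilizer. Only finitely many orbits of edges of $X$ have endpoints with distinct images. So the edges whose endpoints map to opposite sides of $m$ lie in finitely many $H_e$--orbits.

Choose a compact set $K\subset\Omega$ with $HK=\Omega$ and a finite subtree $T_0$ containing $v$ and $f(K)$. Let $\Omega^+$ and $\Omega^-$ be the preimages of the two closed halves into which $m$ divides $T$. Suppose that $x_n\in\Omega^+$ and $y_n\in\Omega^-$ converge to the same point $z\in\Lambda$. Write $x_n\in g_nK$ and $y_n\in h_nK$. Then $g_n$ and $h_n$ converge to $z$ in $X\cup\Lambda$, and hence so do the geodesics $[g_n,h_n]$. Either $m$ lies in $g_nT_0\cup h_nT_0$, or it separates $g_nv$ from $h_nv$. In both cases $[g_n,h_n]$ passes within a bounded distance of $H_e$. Therefore $z\in\Lambda H_e$.

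So the closures of $\Omega^+$ and $\Omega^-$ meet in a closed set lying between $f^{-1}(m)$ and $Z_e$. They cover $S^2$ because $\Omega$ is dense. Both assertions follow.
\end{proof}

Given a family $\cJ$ of Jordan curves, call two points of $\Omega\setminus\bigcup\cJ$ equivalent if no single member of $\cJ$ separates them. The equivalence classes are the \emph{pieces}. A piece need not be connected.

\begin{prop}
\label{prop:Curves}
There is an $H$--invariant family $\cJ$ of Jordan curves in $S^2$ with the following properties.
\begin{enumerate}
\item \label{item:Disjoint}
Each curve meets $\Lambda$ in at most two points. The sets $J\cap\Omega$ are pairwise disjoint and form a locally finite family in $\Omega$.
\item \label{item:Nested}
If $J'\ne J$, then $J'\cap\Omega$ lies on one side of $J$.
\item \label{item:Null}
The family $\cJ$ is null.
\item \label{item:Elliptic}
The stabilizer of each piece is elementary or fixes a vertex of $T$.
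\end{enumerate}
\end{prop}

\begin{proof}
Lift a triangulation of $\Omega/H$ to $\Omega$. Define an equivariant map $f\colon\Omega\to T$ by sending vertices to vertices, edges to geodesics, and triangles to tripods in the usual way \cite{Dun85}. The preimage $C$ of the set of midpoints is the full lift of a finite union of disjoint simple closed curves in $\Omega/H$. So each component of $C$ is either a circle or a line on which an infinite cyclic group acts cocompactly. Call a line parabolic or loxodromic according to this group. The closure of a parabolic line is a Jordan curve, and the closure of a loxodromic line is an arc joining the two fixed points.

Thicken the loxodromic lines to closed \emph{strips} by lifting thin annuli, disjoint from each other and from the remaining curves in $\Omega/H$. The strips with a given pair of endpoints lie in finitely many orbits under the cyclic stabilizer of that pair, and each orbit is finite. So there are finitely many of them. The complement of the union of their closures consists of open Jordan domains, which we call the \emph{sectors} of that pair.

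Let $\cJ$ consist of the circles of $C$, the closures of the parabolic lines, and the boundaries of all sectors. Property (\ref{item:Disjoint}) is clear. So is (\ref{item:Nested}) if $J'\cap\Omega$ is connected or $J'\cap J=\emptyset$. In the remaining case $J$ and $J'$ bound two sectors of the same pair, and $J'\cap\Omega$ lies outside the sector bounded by $J$.

There are finitely many orbits of curves, so it suffices to prove (\ref{item:Null}) for the orbit of one curve $J$. Let $E$ be the stabilizer of $J\cap\Lambda$, or the trivial group if this set is empty. In every case $E$ acts properly and cocompactly on $S^2\setminus\Lambda E$. The $E$--translates of $J$ are finite in number or else shrink to the parabolic point $\Lambda E$. Hence they form a null family, whose union $Y$ is compact and meets $\Lambda$ only in $\Lambda E$. It remains to see that the translates $gY$, for $gE\in H/E$, form a null family. Fix $x\in\Omega$. Given distinct cosets $g_nE$, choose the representatives so that $g_n^{-1}x$ stays in a compact subset of $S^2\setminus\Lambda E$. The repelling point of any collapsing subsequence then lies in $\Lambda\setminus\Lambda E$, which misses $Y$. So the diameter of $g_nY$ tends to $0$.

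To prove (\ref{item:Elliptic}), let $u$ be a piece. If $u$ meets a strip, then it misses every sector of the corresponding pair, so it lies in the union of the strips with those endpoints. Its stabilizer preserves the pair and is elementary.

Otherwise $u$ misses $C$. Let $x,y\in u$ and let $e$ be an edge of $T$. We claim that $Z_e$ does not separate $x$ from $y$. If $H_e$ is trivial or parabolic, work in the sphere or plane $S^2\setminus\Lambda H_e$. There each component of $Z_e\setminus\Lambda H_e$ has the form $J\cap\Omega$ with $J\in\cJ$, and so does not separate $x$ from $y$. If $H_e$ is loxodromic, work in $S^2$. Each component of $Z_e$ is then a circle in $\cJ$, a point, or a union of closures of lines with endpoints $\Lambda H_e$. A component of the last kind does not separate $x$ from $y$ either, since they lie in the same sector of $\Lambda H_e$. In both cases the claim follows from Theorem~\ref{thm:Planar}(\ref{item:PB}).

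By Lemma~\ref{lem:Separation}, no midpoint separates two points of $f(u)$. Thus $f(u)$ lies within distance less than $1/2$ of a unique vertex, which is fixed by the stabilizer of $u$.
\end{proof}

By (\ref{item:Disjoint}), the pieces are open. By (\ref{item:Disjoint}) and (\ref{item:Nested}), each set $J\cap\Omega$ has a neighborhood that lies on one side of every other curve. So $J$ is \emph{adjacent} to exactly two pieces, one on each side, and it is the only curve that separates them. The \emph{dual graph} has the pieces as vertices and the curves as edges. The argument for the second assertion below follows \cite[Prop.~2.3]{HPW}.

\begin{lem}
\label{lem:DualTree}
The dual graph is a tree. The stabilizer $H_u$ of each piece $u$ is elementary or geometrically finite.
\end{lem}

\begin{proof}
A closed edge path crosses each curve an even number of times, so there are no cycles. Since pieces are open and $\cJ$ is null, two pieces $u,u'$ are separated by only finitely many curves. The sides of these curves that contain $u$ are nested, and the curve bounding the smallest is adjacent to $u$. By induction on the number of separating curves, the graph is connected.

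Root the tree at a piece $u_0$. Any other piece $u$ lies in the disc, not containing $u_0$, that is bounded by the last curve on the path from $u_0$ to $u$. These discs form a null family, and hence so do the pieces.

Suppose that $H_u$ is nonelementary, and take $\delta$ from Theorem~\ref{thm:Pairs} for $H$. Let $g_1u,\dots,g_ku$ be the translates of $u$ of diameter at least $\delta$. Given distinct points $a,b$ of $\Lambda H_u\subseteq\overline u$, choose $g\in H$ with $d(ga,gb)\ge\delta$. Then $g=g_ih$ for some $i$ and some $h\in H_u$. By uniform continuity of $g_1,\dots,g_k$, the distance $d(ha,hb)$ has a positive lower bound independent of $a$ and $b$. So Theorem~\ref{thm:Pairs} applies to $H_u$. Its parabolic subgroups are finitely generated, being subgroups of virtually $\Z^2$ groups.
\end{proof}

\section{Combination of $3$--manifolds}
\label{sec:Gluing}

We now prove Theorem~\ref{thm:Filling} and then pass to a compact hyperbolic manifold. Let $H$ be a torsion-free, orientation preserving convergence group on $S^2$, and let $B\subseteq\Omega H$ be open and invariant. A \emph{filling} of $(H,B)$ is a simply connected oriented $3$--manifold with oriented boundary $B$, together with a free, proper action of $H$ extending the action on $B$. Deleting a closed subset of the boundary of a manifold does not change its homotopy type. So a filling of $(H,\Omega H)$ yields a filling of $(H,B)$ for every such $B$.

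\subsection{Filling the ordinary set}

\begin{lem}
\label{lem:Elementary}
If $H$ is elementary, then $(H,\Omega H)$ has a filling.
\end{lem}

\begin{proof}
If $H$ is trivial, take a ball. If $H$ is parabolic, take $\Omega H\times[0,1)$. If $H$ is loxodromic, then $\Omega H$ is an infinite cyclic cover of a torus. Take the universal cover of the solid torus whose meridian generates the subgroup defining this cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Filling}]
We induct on the height $n$ of $H$, which is positive because $H$ is nonelementary. By Theorem~\ref{thm:Unpinch} and the remark above, we may assume that the action is minimally parabolic. Choose an elementary tree whose vertex stabilizers have height less than $n$, and let $\cJ$ be given by Proposition~\ref{prop:Curves}.

Suppose that a curve $J$ is adjacent to a piece $u$. Let $F(u,J)$ be the union of $J\cap\Omega$ and the open disc bounded by $J$ that does not contain $u$. This set is connected. For fixed $u$, the sets $F(u,J)$ are pairwise disjoint by Proposition~\ref{prop:Curves}(\ref{item:Nested}). Put
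\[
   B_u=u\cup\bigcup_{J\text{ adjacent to }u}F(u,J).
\]
Then $B_u$ is open, and it misses $\Lambda H_u\subseteq\overline u\cap\Lambda$. Each point of $B_u$ has a neighborhood that meets no $F(u,J)$ other than the one, if any, containing the point. So these sets are closed and locally finite in $B_u$. If $u'$ is the other piece adjacent to $J$, put
\[
   B_J=F(u,J)\cup F(u',J)=S^2\setminus(J\cap\Lambda).
\]
The limit set of the stabilizer $H_J$ lies in $J\cap\Lambda$. Hence $H_J$ is elementary and $B_J\subseteq\Omega H_J$.

By Proposition~\ref{prop:Curves}(\ref{item:Elliptic}) and Lemma~\ref{lem:DualTree}, each $H_u$ is either elementary or geometrically finite of height less than $n$. Lemma~\ref{lem:Elementary} and the inductive hypothesis therefore provide fillings $W_u$ of $(H_u,B_u)$ and $W_J$ of $(H_J,B_J)$. We call these manifolds \emph{blocks}. Choose them for orbit representatives and translate, so that $H$ acts on their disjoint union. Reverse the orientation of each $W_J$. For each adjacent pair $(u,J)$, glue $W_u$ to $W_J$ by the identity map of $F(u,J)$. Let $W$ be the resulting space.

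Away from the sets $J\cap\Omega$, this is an ordinary gluing of oriented manifolds along their boundaries. A point of $J\cap\Omega$ lies in the three blocks $W_u$, $W_J$, and $W_{u'}$. In each it has a neighborhood that is the product of an arc of $J$ and a half-disc, whose two boundary radii correspond to the two sides of $J$. The three half-discs are glued in a row along radii, forming another half-disc whose free radii lie in $u$ and $u'$. Thus $W$ is an oriented manifold. Its boundary is the union of the pieces and the sets $J\cap\Omega$, which is $\Omega$.

Since the dual graph is a tree, $W$ can be built one block at a time, with each block attached along a single connected set $F(u,J)$. By van Kampen's theorem, $W$ is simply connected. Finally, the blocks form a locally finite family, and the stabilizer of each acts properly on it. So $H$ acts properly on $W$, and it acts freely because it is torsion free.
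\end{proof}

\subsection{Hyperbolization}

We call a compact, orientable, irreducible $3$--manifold $N$ \emph{atoroidal} if every $\Z^2$ in $\pi_1N$ is conjugate into the fundamental group of an incompressible boundary torus.

\begin{thm}
\label{thm:3Manifolds}
\leavevmode
\begin{enumerate}
\item \label{item:Core}
\textup{(Compact core \cite{McC86})} A $3$--manifold with finitely generated fundamental group and compact boundary has a compact connected $3$--dimensional submanifold that contains the boundary and whose inclusion induces an isomorphism on $\pi_1$.
\item \label{item:Torus}
\textup{(Torus theorem; see \cite{Sco80})} Let $N$ be compact, orientable, and irreducible, with $\partial N\ne\emptyset$. If every embedded incompressible torus is boundary parallel, then $N$ is atoroidal or Seifert fibered.
\item \label{item:Thurston}
\textup{(Thurston; see \cite{Kap01})} If $N$ is atoroidal, $\partial N\ne\emptyset$, and $\pi_1N$ is not virtually abelian, then the interior of $N$ has a complete hyperbolic structure.
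\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:Compact}
Let $H$ be as in Theorem~\ref{thm:Filling} and minimally parabolic. Then $H=\pi_1N$ for a compact atoroidal $3$--manifold $N$ whose universal cover contains $\Omega$ equivariantly in its boundary. In particular, the interior of $N$ is hyperbolic.
\end{cor}

\begin{proof}
Let $W$ be a filling of $(H,\Omega)$. By Lemma~\ref{lem:Compact}, the manifold $W/H$ has a compact core containing $\Omega/H$. Cap off its boundary spheres and discard any simply connected prime summands. This affects neither the fundamental group nor $\Omega/H$. Call the result $N$.

Let $F$ be a sphere or an incompressible torus embedded in the interior of $N$, and let $T$ be the tree dual to its lifts. This tree is elementary. Indeed, a $\Z^2$ without a fixed vertex would have an axis, so one of its nontrivial elements would fix an edge. The stabilizer of that edge would be a $\Z^2$ with the same parabolic point. The two groups would then be commensurable, which is absurd since only one has a fixed vertex.

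As $F$ misses the boundary, there is a locally constant equivariant map $f$ from $\Omega$ to the vertices of $T$. Each set $Z_e$ in Lemma~\ref{lem:Separation} has at most one point and cannot separate $S^2$. So $f$ is constant, and $H$ fixes a vertex of $T$. This means that $F$ cuts off a submanifold $Y$ with $\pi_1Y=\pi_1F$. If $F$ is a sphere, then $Y$ is a ball by the choice of $N$, so $N$ is irreducible. If $F$ is a torus, then $Y\cong F\times[0,1]$ by \cite[Thm.~10.2]{Hem76}. Finally, $N$ is not Seifert fibered, since a nonelementary convergence group has no infinite cyclic normal subgroup. Now apply parts (\ref{item:Torus}) and (\ref{item:Thurston}) of Theorem~\ref{thm:3Manifolds}.
\end{proof}

\section{The elementary hierarchy}
\label{sec:Hierarchy}

It remains to show that carpet-free groups virtually have finite height, and to assemble the vertex groups of the JSJ decomposition.

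\subsection{Finite height}

In the next three theorems, $L$ is hyperbolic relative to a possibly empty family of virtually $\Z^2$ subgroups. An \emph{elementary splitting} is a decomposition as a finite graph of groups whose Bass--Serre tree is elementary. The edge and vertex groups of an elementary splitting of $L$ are relatively quasiconvex \cite[Prop.~3.4]{GL15}. That is, each is elementary or geometrically finite on its limit set \cite{Hru10}.

\begin{thm}[\cite{LT17}, Cor.~2.7]
\label{thm:LT}
If $L$ has no element of order two, then it has a finite hierarchy of elementary splittings in which every terminal group is virtually abelian, is virtually a closed surface group, or has no nontrivial elementary splitting.
\end{thm}

Here a hierarchy is a rooted tree of groups in which the descendants of a group are the vertex groups of a splitting. Louder and Touikan prove that the hierarchy of relative JSJ decompositions is finite, and the groups listed are those whose JSJ decomposition is trivial \cite[\S9]{GL17}.

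\begin{thm}[Haulmark \cite{Hau19}, extending \cite{KK00}]
\label{thm:Haulmark}
If $L$ is nonelementary, has no nontrivial elementary splitting, and has boundary of dimension at most one, then its boundary is a circle, a \Sierpinski\ carpet, or a Menger curve.
\end{thm}

\begin{thm}[Huang--Wise \cite{HuW}, Thm.~1.9]
\label{thm:HuangWise}
If $L$ splits as a finite graph of groups with relatively quasiconvex edge groups and virtually compact special vertex groups, then every relatively quasiconvex subgroup of a vertex group is separable in $L$.
\end{thm}

We use this through the following standard consequence of separability.
\begin{itemize}
\item[$(*)$] Given an elementary splitting of $L$ with virtually compact special vertex groups $L_v$, and finite index subgroups $K_v\le L_v$, there is a finite index normal subgroup $L'$ with $L'\cap L_v\le K_v$ for each $v$.
\end{itemize}
If the $K_v$ are torsion free, then so is $L'$, because finite groups acting on trees have fixed points.

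Finitely generated virtually abelian groups are virtually compact special. By a theorem of Wise \cite[Thm.~17.14]{Wis21}, so is the fundamental group of any compact $3$--manifold with nonempty boundary and hyperbolic interior.

\begin{prop}
\label{prop:Height}
Let $H$ be geometrically finite on $S^2$, with carpet-free limit set and no element of order two. Then $H$ has a torsion-free subgroup of finite index and finite height, and $H$ is virtually compact special.
\end{prop}

\begin{proof}
Neither conclusion refers to the action, so by Theorem~\ref{thm:Unpinch} we may assume that it is minimally parabolic. The ordinary set is nonempty, since $S^2$ contains a carpet. The first conclusion therefore implies the second: pass to an orientation preserving subgroup, and apply Corollary~\ref{cor:Compact} and Wise's theorem. We induct on the length of a hierarchy given by Theorem~\ref{thm:LT}.

Suppose that $H$ is terminal. Its limit set is nowhere dense in $S^2$, so it has dimension at most one. It is not a carpet and, being planar, is not a Menger curve. So if $H$ has no nontrivial elementary splitting, the limit set is a circle. Then $H$ acts properly on $\Hyp^2$ \cite{Tuk88,Gab92,CJ94} and is virtually a surface group (see \cite[Cor.~3.2]{HW23}). As $H$ is not virtually abelian, it is virtually a surface group in every case. Free groups have height at most one, and cutting along a curve shows that closed surface groups have height at most two.

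Suppose that $H$ is not terminal. Each vertex group of its splitting is either virtually abelian or satisfies the hypotheses of the proposition with a shorter hierarchy. So each is virtually compact special and has a torsion-free subgroup $K_v$ of finite index and finite height. The subgroup provided by $(*)$ is torsion free, and its action on the Bass--Serre tree shows that it has finite height.
\end{proof}

\subsection{Assembling the JSJ decomposition}

The group in Theorem~\ref{thm:main} need not act on $S^2$. The following result, which is also the starting point of \cite{HW24}, supplies actions of its vertex groups.

\begin{thm}[\cite{HH23,HW23}]
\label{thm:JSJ}
Let $(G,\cP)$ be relatively hyperbolic, with $G$ one ended and $G\notin\cP$. Suppose that $M=\partial(G,\cP)$ is connected and planar and has no cut point. Then each member of $\cP$ is virtually a finitely generated free group or a closed surface group. Moreover, $G$ acts cocompactly on a tree in which each member of $\cP$ fixes a vertex, with the following properties.
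\begin{enumerate}
\item Every edge has loxodromic stabilizer, and joins a vertex with loxodromic stabilizer to a vertex with nonelementary stabilizer.
\item Each nonelementary vertex group $G_v$ has a geometrically finite action on $S^2$ in which the incident edge groups $G_e$ are distinct maximal parabolic subgroups. The limit set is the quotient of $\Lambda G_v\subseteq M$ obtained by identifying the two points of each $\Lambda G_e$.
\end{enumerate}
\end{thm}

The tree is the canonical JSJ tree \cite{HH23}. For a rigid vertex, the action on $S^2$ is given by \cite[Thm.~8.8]{HW23}. For a quadratically hanging vertex, the quotient is a circle and the action is Fuchsian.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses pass to finite index subgroups, so we may assume that $G$ has no element of order two. Consider the tree of Theorem~\ref{thm:JSJ}. It is elementary, since every $\Z^2$ in $G$ is parabolic.

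Let $G_v$ be a nonelementary vertex group. If its limit set in $S^2$ contained a carpet, then by Lemma~\ref{lem:Carpet} it would contain one missing the countably many identified points. That carpet would lift homeomorphically to $M$. So the limit set is carpet free. By Proposition~\ref{prop:Height}, the group $G_v$ is virtually compact special and has a torsion-free, orientation preserving subgroup $K_v$ of finite index and finite height. For a loxodromic vertex $w$, let $K_w\le G_w$ be an infinite cyclic subgroup fixing each of the finitely many incident edges.

Word hyperbolic subgroups can be removed from a peripheral structure \cite[Cor.~1.14]{DS05}, so $G$ is hyperbolic relative to the virtually $\Z^2$ members of $\cP$. Let $G'$ be the finite index normal subgroup provided by $(*)$, and consider its induced graph of groups. Each loxodromic vertex group $G'_w$ is infinite cyclic and equal to all its incident edge groups. Let $N_w$ be a solid torus, with disjoint longitudinal annuli in its boundary, one for each incident edge.

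For a nonelementary vertex group $G'_v$, apply Theorem~\ref{thm:Unpinch} and then Corollary~\ref{cor:Compact} to obtain a compact atoroidal manifold $N_v$. Each incident edge group $G'_e$ is the stabilizer of one of the discs $D_p$. The interior of this disc projects to an open annulus in $\partial N_v$ with fundamental group $G'_e$. Distinct edges of the graph of groups give disjoint annuli. Choose a compact core annulus in each.

Glue the manifolds $N_v$ and $N_w$ along corresponding annuli, by orientation reversing homeomorphisms that match the edge groups. The result is a compact orientable $3$--manifold $N$ with nonempty boundary and $\pi_1N=G'$. It is irreducible, since its parts are irreducible and the annuli are incompressible. Every $\Z^2$ in $G'$ is conjugate into some $G'_v$, and hence into an incompressible boundary torus of $N_v$. That torus contains none of the gluing annuli, because a loxodromic edge group lies in no $\Z^2$. So it is a component of $\partial N$, and $N$ is atoroidal. By Theorem~\ref{thm:3Manifolds}(\ref{item:Thurston}), the group $G'$ is Kleinian.
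\end{proof}

\end{document}
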